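\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\a}{{\mathbb A}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Pell surfaces and Pad\'e approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that if $g(u)$ has even degree and the characteristic is
not 2, then a curve with only 1 place at infinity on the surface
$x^2-g(u)y^2=1$ must be an affine line. We give a short, elementary proof,
which also shows that the curve is vertical or a section. It compares
$x/y$ with a single Pad\'e approximant of $\sqrt{g(u)}$, and it is the same
in characteristic 0 and in positive characteristic.
\end{abstract}

\maketitle

Since the work of Abel \cite{abel}, the Pell equation $x^2-g(u)y^2=1$ has
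been studied by approximating $\sqrt{g(u)}$ with rational functions of $u$.
Following Koll\'ar \cite{kol}, regard $u$ as a third unknown. For a field
$k$ and a polynomial $g\in k[u]$, this gives the {\it Pell surface}
$$
S_g:=\bigl(x^2-g(u)y^2=1\bigr)\subset \a^3_{xyu}.
$$
Two kinds of curves on $S_g$ are visibly isomorphic to $\a^1$. A solution
$x(u),y(u)\in k[u]$ of the Pell equation gives a {\it section} of the
projection to $\a^1_u$, and a root $c\in k$ of $g$ gives the
{\it vertical lines} $(x=\pm1,\ u=c)$. The aim of this note is a direct
proof of Koll\'ar's characterization of these curves.

\begin{defn}[Places at infinity]\label{place.defn}
A {\it curve} $D$ over $k$ is affine and geometrically integral, but it may
be singular. Let $D^n$ be the normalization of $D_{\bar k}$ and
$\bar D\supset D^n$ its smooth projective model. The points of
$\bar D\setminus D^n$ are called the {\it places at infinity} of $D$.

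In \cite[Defn.3]{kol} one takes a smooth compactification of the
normalization over $k$, and counts its geometric points at infinity.
A curve with 1 place in that sense is geometrically reduced by smoothness,
and geometrically irreducible since each component has a point at infinity.
So it is covered by the definition above.
\end{defn}

The following combines Theorems~2 and~4 of \cite{kol}. The first of these
is the case when $k$ is perfect and the normalization of $D$ is $\a^1$.

\begin{thm}[Koll\'ar]\label{main.thm}
Let $k$ be any field of characteristic $\neq 2$, and let $0\neq g\in k[u]$
have even degree. If a closed curve $D\subset S_g$ has only 1 place at
infinity, then $D$ is a vertical line or a section. In particular,
$D\cong\a^1_k$.
\end{thm}

We deduce this from a statement about regular functions.

\begin{thm}\label{ring.thm}
Let $k$ be an algebraically closed field of characteristic $\neq 2$, let
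$g$ be a nonzero polynomial of even degree over $k$, and let $D$ be a curve
with only 1 place at infinity. Assume that $x,y,u\in k[D]$ satisfy
$x^2-g(u)y^2=1$ and that $u$ is not constant. Then $x,y\in k[u]$.
\end{thm}

Hazama \cite{haz} considered $g=u^2-1$ and $D=\a^1$, when $u(t)^2-1$ has
simple roots. For $D=\a^1$ and any $g$ of even degree, the proof in
\cite[Sec.2]{kol} uses continued fractions. It rests on the theorem, going
back to Abel, that solutions of the Pell equation are convergents of
$\sqrt g$, and on the compatibility of continued fractions with a
substitution $u=q(t)$. (Substitutions $u=t^r$ in convergents also appear in
the introduction of \cite{zan}.)

For other curves $k[D]$ need not have a Euclidean algorithm, and
\cite{kol} turns to Jacobians of singular curves and to fundamental groups.
In characteristic $p$ the argument also involves estimates for wild
ramification, deformations of covers, relative Jacobians and a separate
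treatment of $p$th powers; see \cite[Secs.4 and 6--13]{kol}.

Our proof is closest to \cite[Sec.2]{kol}, and its two tools are classical.
One is the existence of Pad\'e approximants, the power series form of
Dirichlet's approximation theorem. The other is the comparison of two good
approximations that underlies Legendre's criterion for convergents. See
\cite{schm} or \cite[Chap.3]{mer} for this theory over $k[u]$. What we add
is the observation that the two approximations may come from different
rings, one from $k[u]$ and one from $k[D]$. To compare them we need to know
only that a regular function on $D$ with no pole at infinity is constant.

Section~\ref{exmp.sec} illustrates the statements and is not used later.
Section~\ref{pade.sec} recalls Pad\'e approximants, and the theorems are
proved in Section~\ref{pf.sec}. No result of the papers quoted above is
assumed.

\section{Examples}\label{exmp.sec}

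In both examples $k$ is algebraically closed, of characteristic $\neq2$.

\begin{exmp}[Base change]
Let $g\neq0$ have even degree and let $q\in k[t]$ be nonconstant. By
Theorem~\ref{ring.thm}, the solutions of $x^2-g\bigl(q(t)\bigr)y^2=1$ in
$k[t]$ are exactly the pairs $(x_0\circ q,\ y_0\circ q)$, where $(x_0,y_0)$
solves the original equation in $k[u]$. The same holds for any finite
morphism $q:D\to\a^1$ from a curve with 1 place at infinity, even if $q$ is
wildly ramified or inseparable.
\end{exmp}

\begin{exmp}[The role of the assumptions]
Assume that $\deg g\geq3$ and that $g+1$ has simple roots. As in
\cite[Exmp.12]{kol}, the plane $(y=1)$ cuts out on $S_g$ the curve
$x^2=g(u)+1$, which has positive genus. If $\deg g$ is odd, then it has 1
place at infinity, but $\sqrt g$ is not a Laurent series in $u^{-1}$. If
$\deg g$ is even, then $\sqrt g$ is such a series, but the curve has 2
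places at infinity. So neither assumption can be dropped from
Theorem~\ref{main.thm}.
\end{exmp}

\section{Pad\'e approximation}\label{pade.sec}

For a nonzero Laurent series $\phi\in k((u^{-1}))$, let $\deg_u\phi$ be the
largest exponent of $u$ that occurs in it, and set $\deg_u0=-\infty$. As for
polynomials, the degree of a product is the sum of the degrees, and the
degree of a sum is at most their maximum.

\begin{lem}\label{pade.lem}
For every $\gamma\in k((u^{-1}))$ and every integer $m\geq0$ there are
$a,b\in k[u]$ such that
$$
b\neq0,\quad \deg_ub\leq m\qtq{and}\deg_u(a-b\gamma)\leq-(m+1).
$$
\end{lem}

Proof. Requiring that $u^{-1},\dots,u^{-m}$ do not occur in $b\gamma$
imposes $m$ homogeneous linear conditions on the $m+1$ coefficients of $b$.
Take a nonzero solution $b$, and let $a$ be the polynomial part of
$b\gamma$. \qed

\section{Proof of the theorems}\label{pf.sec}

\begin{say}[Proof of Theorem~\ref{ring.thm}]\label{pf.say}
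Let $t^{-1}$ be a local parameter of $\bar D$ at the place at infinity.
Laurent expansion embeds $k(D)$ into $k((t^{-1}))$; we write
$\deg:=\deg_t$. A regular function on the projective curve $\bar D$ is
constant, hence
$$
\mbox{if $f\in k[D]$ and $\deg f\leq0$, then $f\in k$.}
\eqno{(\ref{pf.say}.1)}
$$
Thus nonzero elements of $k[D]$ have degree $\geq0$, and its units are
constants.

If $y=0$ then $x=\pm1$. If $g$ is constant, then $x\pm y\sqrt g$ are units,
so $x$ and $y$ are constants. We may therefore assume that $y\neq0$ and
$\deg_ug>0$.

By (\ref{pf.say}.1), $n:=\deg u$ is positive. So substituting the expansion
of $u$ embeds $k((u^{-1}))$ into $k((t^{-1}))$, and $\deg=n\cdot\deg_u$ on
this subfield. Since $\deg_ug$ is even and the characteristic is not 2,
there is a $\gamma\in k((u^{-1}))$ with $\gamma^2=g(u)$. Note that
$\deg\gamma>0$.

The series $x+y\gamma$ and $x-y\gamma$ differ by $2y\gamma$, so one of them
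has degree $>\deg y$. Their product is 1, so the other has degree
$<-\deg y$. Choosing the sign of $\gamma$ suitably, we have
$$
\deg(x-y\gamma)<-\deg y.
\eqno{(\ref{pf.say}.2)}
$$
Let $m\geq0$ be the integer with $nm\leq\deg y<n(m+1)$.
Lemma~\ref{pade.lem} gives $a,b\in k[u]$ such that $b\neq0$,
$$
\deg b\leq\deg y\qtq{and}\deg(a-b\gamma)<-\deg y.
\eqno{(\ref{pf.say}.3)}
$$
Now consider the identity
$$
ay-bx=y(a-b\gamma)-b(x-y\gamma).
$$
The left side is in $k[D]$, and both terms on the right have negative
degree by (\ref{pf.say}.2--3). Hence $ay=bx$. Setting $\lambda:=b/y\neq0$,
we get $(a,b)=(\lambda x,\lambda y)$, and so
$$
\lambda^2=\lambda^2\bigl(x^2-g(u)y^2\bigr)=a^2-g(u)b^2\in k[D].
$$
Since $\deg\lambda\leq0$ by (\ref{pf.say}.3), it follows from
(\ref{pf.say}.1) that $\lambda^2\in k$. Thus $\lambda\in k^*$, and
$x=a/\lambda$, $y=b/\lambda$ are in $k[u]$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]
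Assume first that $k$ is algebraically closed. The ring $k[D]$ is generated
by the coordinate functions $x,y,u$. If $u$ is not constant on $D$, then
$k[D]=k[u]$ by Theorem~\ref{ring.thm}, so $D$ is a section. Otherwise $D$ is
a component of a fiber $(u=c)$. If $g(c)\neq0$, this fiber is a hyperbola,
which has 2 places at infinity. So $g(c)=0$ and $D$ is a vertical line.

For arbitrary $k$, apply this to $D_{\bar k}$. If $D_{\bar k}$ is a section,
then $u:D\to\a^1_k$ becomes an isomorphism over $\bar k$. Hence it is an
isomorphism, and $D$ is a section. If $D_{\bar k}$ is vertical, then
$y:D\to\a^1_k$ is an isomorphism for the same reason. The function
$u\in k[D]=k[y]$ is then constant, so its value $c$ is in $k$ and $D$ is one
of the lines $(x=\pm1,\ u=c)$. \qed
\end{say}

\end{document}
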